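\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathrsfs,esint}
\usepackage[top=1.3in,bottom=1.4in,left=1.0in,right=1.0in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\gE}{g_{\mathbb{E}}}
\newcommand{\Gk}{\overline{\Gamma}{}_k^+}
\newcommand{\om}{\omega_{n-1}}
\newcommand{\Ar}{\mathcal{A}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Optimal Penrose inequalities for the Gauss--Bonnet--Chern mass]{Optimal Penrose inequalities for the Gauss--Bonnet--Chern mass of conformally flat manifolds and half-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

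\begin{abstract}
We prove the optimal Penrose inequality for the Gauss--Bonnet--Chern mass of every order $2\le k<n/2$ on complete locally conformally flat manifolds whose Schouten tensor lies in the closed cone $\Gk$. The other ends are arbitrary, and equality forces the generalized Schwarzschild exterior. We obtain the same inequality for conformally flat manifolds with an equipotential or totally geodesic horizon, and its analogue for the boundary mass of half-manifolds. The area is measured in the metric itself, and the horizon need not be convex, star-shaped or connected. The main tool is a sharp bound for the area of the level sets of a $k$-convex function.
\end{abstract}

\maketitle

\section{Introduction}

An end of a Riemannian manifold $(M^n,g)$ is asymptotically flat (AF) of order $\tau$ if it has coordinates $x\in\R^n\setminus \overline{B_R}$ in which
\[
|g_{ij}-\delta_{ij}|+r|\partial g_{ij}|+r^2|\partial^2g_{ij}|=O(r^{-\tau}),\qquad r=|x|.
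\]
Suppose that $\tau>\frac{n-2}2$, that the scalar curvature is nonnegative and integrable, and that $\Sigma$ is an outer-minimizing horizon. The Riemannian Penrose inequality then says that
\[
\m_{ADM}\ge\frac12\Big(\frac{|\Sigma|_g}{\om}\Big)^{\frac{n-2}{n-1}},
\]
where $\om$ is the area of the unit sphere. It is due to Huisken--Ilmanen \cite{HI} and Bray \cite{Bray} for $n=3$, to Bray--Lee \cite{BL} for $n\le7$, and to Bi--Zhu \cite{BZ} in all dimensions. For half-manifolds, with the mass of Almaraz--Barbosa--de Lima \cite{ABL}, see K\"orber \cite{Kor} and Eichmair--K\"orber \cite{EK}. Related inequalities for conformally flat metrics were found by Bray--Iga \cite{BI}, Freire--Schwartz \cite{FS} and Jauregui \cite{J}.

For ends of slower decay, Ge--Wang--Wu \cite{GWW1} defined the Gauss--Bonnet--Chern (GBC) mass $\m_k$ by replacing the scalar curvature with
\[
L_k=\frac1{2^k}\delta^{i_1\cdots i_{2k}}_{j_1\cdots j_{2k}}R_{i_1i_2}{}^{j_1j_2}\cdots R_{i_{2k-1}i_{2k}}{}^{j_{2k-1}j_{2k}}.
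\]
A similar mass was introduced by Li--Nguyen \cite{LN}. Wang--Wei \cite{WW} recently constructed the corresponding boundary mass $\m_{k,B}$ of an AF half-manifold. In the whole paper
\[
2\le k<\frac n2,\qquad \gamma=\frac{n-2k}{k}.
\]
The model is the generalized Schwarzschild metric
\begin{equation}\label{schw}
\big(1+\alpha r^{-\gamma}\big)^{4/\gamma}\gE,\qquad\alpha>0.
\end{equation}
Its mass is $\m_k=(2\alpha)^k$ and its horizon is the sphere $r^\gamma=\alpha$. We call the region $r^\gamma>\alpha$ the Schwarzschild exterior. This metric gives equality in
\begin{equation}\label{penrose}
\m_k\ge\frac1{2^k}\Big(\frac{\Ar}{\om}\Big)^{\frac{n-2k}{n-1}},
\end{equation}
where $\Ar$ is the area of the horizon. Thus \eqref{penrose} is the optimal Penrose inequality for $\m_k$. It appears in \cite{GWW1}, where it is proved for graphs with convex horizons.

The other class in which $\m_k$ has mainly been studied is that of conformally flat metrics. Let $A_g=\frac1{n-2}\big(\mathrm{Ric}-\frac{R_g}{2(n-1)}g\big)$ be the Schouten tensor. Let $\Gamma_k^+$ be the cone of symmetric matrices with $\sigma_1,\dots,\sigma_k>0$, where $\sigma_l$ is the $l$-th elementary symmetric function of the eigenvalues. We write $g\in\Gk$ if $g^{-1}A_g\in\Gk$ at every point. For a locally conformally flat metric this means $L_1,\dots,L_k\ge0$.

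\begin{defn}
An end is asymptotically flat and conformally flat (AF CF) if $g=e^{-2u}\gE$ on it, $L_k$ is integrable on it, and
\[
|u|+r|Du|+r^2|D^2u|=O(r^{-\tau})\quad\text{for some }\tau>\frac{n-2k}{k+1}.
\]
For an end modelled on $\overline{\R^n_+}$ we also require the boundary curvature $\mathscr B^{k-1}$ of \cite{WW} to be integrable.
\end{defn}

Ge--Wang--Wu \cite{GWW2} considered AF CF manifolds $(\R^n\setminus\Omega,g)$ with $g\in\Gk$ and minimal boundary. Assuming that $u$ is constant on $\partial\Omega$ and that $\Omega$ is convex, or star-shaped and $(k-1)$-convex, they proved
\begin{equation}\label{gww}
\m_k\ge\Big(\frac{|\partial\Omega|_{\gE}}{\om}\Big)^{\frac{n-2k}{n-1}}.
\end{equation}
As they point out, this is not optimal, because it involves the Euclidean area. For \eqref{schw} the area of the horizon is $4^{(n-1)/\gamma}$ times its Euclidean area. The Penrose-type inequality of Wang--Wei \cite[Theorem 1.4]{WW} for $\m_{k,B}$ also assumes that $u$ is constant on the horizon, and its right-hand side is again Euclidean.

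We prove the optimal inequality \eqref{penrose} in these settings, for all orders $k$. We begin with complete manifolds. No horizon is assumed to exist, and nothing is assumed about the topology or the other ends.

\begin{thm}\label{thm:complete}
Let $(M^n,g)$ be a complete, connected, locally conformally flat manifold without boundary, with $g\in\Gk$ and a distinguished AF CF end. Let $\Ar$ be the infimum of the areas of the closed oriented immersed hypersurfaces homologous to a large coordinate sphere of this end. Then the mass of the end satisfies \eqref{penrose}. If equality holds and $\Ar>0$, then a neighborhood of infinity in this end is isometric to the whole Schwarzschild exterior of mass $\m_k$.
\end{thm}

Next let $\Omega\subset\R^n$ be a nonempty bounded open set with smooth boundary $\Sigma$ and connected complement. We denote by $H$ and $H_g$ the mean curvatures of $\Sigma$ in $\gE$ and in $g$, with respect to the normal pointing out of $\Omega$. The minimal enclosing area is
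\begin{equation}\label{area}
\Ar=\inf\big\{|\partial E|_g:\ E\supset\overline\Omega\text{ is bounded and open, with smooth boundary}\big\}.
\end{equation}
If $\Sigma$ is outer-minimizing in $g$, then $\Ar=|\Sigma|_g$.

\begin{thm}\label{thm:boundary}
Let $(\R^n\setminus\Omega,g=e^{-2u}\gE)$ be AF CF, with $g\in\Gk$ and $H_g\le0$ on $\Sigma$.
\begin{enumerate}
\item Suppose that each component of $\Sigma$ is umbilic or has $u$ constant on it. Then \eqref{penrose} holds. In case of equality, $\Omega$ lies in a ball whose exterior is the Schwarzschild exterior.
\item In general, let $x_0$ be a maximum point of $u|_\Sigma$, let $\Sigma_0$ be the component containing $x_0$, and set $\lambda=H(x_0)/\max_{\Sigma_0}H$. If $\lambda>0$, then
\[
\m_k\ge\frac{\big(1-(1-\lambda)^2\big)^k}{2^k}\Big(\frac{\Ar}{\om}\Big)^{\frac{n-2k}{n-1}}.
\]
\end{enumerate}
\end{thm}

Part (1) covers all totally geodesic horizons. It also covers the horizons of \cite{GWW2}, with every assumption on their shape removed.

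For half-manifolds, let $\Omega\subset\overline{\R^n_+}$ be nonempty, bounded and relatively open, with connected complement. Assume that its relative boundary $\Sigma$ is a smooth compact hypersurface which meets $\partial\R^n_+$ only along $\partial\Sigma$, and does so orthogonally. Define $\Ar$ as in \eqref{area}, counting only the area of $\partial E\cap\R^n_+$.

\begin{thm}\label{thm:half}
Let $(\overline{\R^n_+}\setminus\Omega,g=e^{-2u}\gE)$ be AF CF with $g\in\Gk$. Suppose that $\partial\R^n_+\setminus\Omega$ has nonnegative mean curvature in $g$, that $H_g\le 0$ on $\Sigma$, and that each component of $\Sigma$ is umbilic or has $u$ constant on it. Then
\[
\m_{k,B}\ge\frac1{2^{k+1}}\Big(\frac{2\Ar}{\om}\Big)^{\frac{n-2k}{n-1}}.
\]
Half of the Schwarzschild exterior gives equality.
\end{thm}

Our last result is the sharp form of \eqref{gww}. It needs no assumption on the boundary values of $u$.

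\begin{thm}\label{thm:euclid}
Let $(\R^n\setminus\Omega,g=e^{-2u}\gE)$ be AF CF, with $g\in\Gk$ and $H_g\le0$ on $\Sigma$. If $\Sigma$ is strictly star-shaped and $H>0$, then
\[
\m_k\ge2^k\Big(\frac{|\Sigma|_{\gE}}{\om}\Big)^{\frac{n-2k}{n-1}}.
\]
The Schwarzschild exterior gives equality.
\end{thm}

Let us describe the proof of \eqref{penrose}. Write $g=w^{4/\gamma}\gE$. The function $v=1-w$ is $k$-convex, and the mass controls its leading coefficient at infinity. We show that the level set $\{w=2\}$ has at most the area of the Schwarzschild horizon of the same mass, and that it encloses the other ends or the boundary.

Estimating level sets through a flux, H\"older's inequality and an isoperimetric inequality is the method of symmetrization for Hessian equations, due to Tso \cite{Tso} and Trudinger \cite{Tr}. There one uses the flux of $\sigma_k(D^2v)$, which calls for higher Alexandrov--Fenchel inequalities. Our level sets need not be convex or star-shaped. We use instead the flux
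\[
\int_{\{v=s\}}|Dv|^{\frac{k(n-2)}{n-k}}H\,d\sigma .
\]
Its monotonicity follows from a pointwise inequality of Trudinger--Wang \cite{TW}, and it is constant for \eqref{schw}. It contains only the mean curvature, so the Minkowski inequality for outward minimizing sets suffices for every $k$.

Two questions are not settled here. We do not treat metrics which are not locally conformally flat. Also, for a boundary which is neither equipotential nor umbilic, we obtain \eqref{penrose} only in the weaker form of Theorem~\ref{thm:boundary}(2).

\medskip
\noindent{\it Organization of the paper.} Section~2 relates the mass to the asymptotics of $v$. Section~3 contains the area estimate for level sets. Theorems~\ref{thm:complete}--\ref{thm:half} are proved in Section~4, and Theorem~\ref{thm:euclid} in Section~5. The algebraic inequalities are proved in the Appendix.

\section{The mass and the conformal factor}

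From now on, derivatives, areas and curvatures are Euclidean unless they carry the subscript $g$. We set
\[
\mu=\gamma+1=\frac{n-k}k,\qquad\beta=\frac{n-2}{\mu}=\frac{k(n-2)}{n-k}.
\]
The assumption $k\ge2$ is equivalent to $\beta\ge2$.

\medskip
\noindent\textbf{Algebraic notation.} The Newton transformations of a symmetric matrix $S$ are denoted by $T_l(S)$, so that $T_1(S)=\sigma_1(S)I-S$. The tensors $T_l(D^2f)$ are divergence free. The cone $\Gk$ is convex and contains the nonnegative matrices, and $T_l(S)\ge0$ for $S\in\Gk$ and $l<k$. Given a unit vector $\nu$, we split $S$ into
\begin{equation}\label{split}
a=S(\nu,\nu),\qquad\xi=S\nu-a\nu,\qquad B=S|_{\nu^\perp\times\nu^\perp}.
\end{equation}
The inequalities \eqref{lin} and \eqref{quad} below are contained in \cite[Section 4]{TW}. We prove them in the Appendix.

\begin{lem}\label{lem:alg}
If $S\in\Gk$, then $\sigma_1(B)\ge0$ and
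\begin{align}
a+\frac{\mu}{n-1}\sigma_1(B)&\ge0,\label{lin}\\
2\sigma_2(S)+(\beta-2)\big(a\sigma_1(B)-|\xi|^2\big)&\ge0.\label{quad}
\end{align}
\end{lem}

A continuous function $v$ on an open set is called \emph{$k$-convex} if $\int v\,D^2\phi\,dx\in\Gk$ for every test function $\phi\ge0$. This is a local property, and such a function is subharmonic. The class is preserved by locally uniform limits, averages and composition with similarities. Mollification shows that it is also preserved by finite maxima, and that $D^2\psi(x)\in\Gk$ whenever $\psi\in C^2$ and $v-\psi$ has a local maximum at $x$.

\medskip
\noindent\textbf{Geometric setting.} For $g=e^{-2u}\gE$ put
\begin{equation}\label{defv}
w=e^{-\gamma u/2},\qquad v=1-w,
\end{equation}
so that $g=w^{4/\gamma}\gE$. Let $Q(\zeta)=|\zeta|^2I-(\gamma+2)\zeta\otimes\zeta$. Its eigenvalues are $|\zeta|^2(-\mu,1,\dots,1)$, hence $Q(\zeta)\in\Gk$. From $A_g=D^2u+Du\otimes Du-\frac12|Du|^2I$ we get
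\begin{equation}\label{hess}
D^2v=\frac\gamma2\,wA_g+\frac{Q(Dw)}{\gamma w}.
\end{equation}

\begin{lem}\label{lem:convex}
If $g\in\Gk$, then $v$ is $k$-convex. Wherever $Dv\ne0$, the level sets of $v$ have $H>0$ with respect to $\nu=Dv/|Dv|$.
\end{lem}

\begin{proof}
Both terms on the right of \eqref{hess} lie in $\Gk$. Taking the trace over $\nu^\perp$ gives $|Dv|H\ge(n-1)|Dw|^2/(\gamma w)$.
\end{proof}

\begin{remark}
Formula \eqref{hess} provides examples with any number of ends. Let $w=\sum_{i=0}^Nw_i$, where $w_0=1$ and $w_i=\alpha_i|x-x_i|^{-\gamma}$ with $\alpha_i>0$. Each metric $w_i^{4/\gamma}\gE$ is flat, and therefore
\[
\frac{\gamma^2}2wA_g=\sum_i\frac{Q(Dw_i)}{w_i}-\frac{Q(Dw)}w=\sum_iw_i\,Q\Big(\frac{Dw_i}{w_i}-\frac{Dw}w\Big)\in\Gk .
\]
These analogues of the Brill--Lindquist metrics satisfy the hypotheses of Theorem~\ref{thm:complete}.
\end{remark}

Let $\mathcal K$ be the class of $k$-convex functions on $\R^n$ which tend to $0$ at infinity and are not identically zero. By the maximum principle they are negative. We write $S_r=\partial B_r$ and $v_R(x)=R^\gamma v(Rx)$.

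\begin{lem}\label{lem:asym}
For $v\in\mathcal K$ the limit
\[
\alpha(v)=\lim_{r\to\infty}r^\gamma\fint_{S_r}|v|\,d\sigma\in(0,\infty]
\]
exists, and the following hold.
\begin{enumerate}
\item If $\alpha(v)<\infty$, then $v_R\to-\alpha(v)r^{-\gamma}$ in $L^1_{loc}(\R^n)$ as $R\to\infty$.
\item If $0<\alpha'<\alpha(v)$, then $v<-\alpha'r^{-\gamma}$ for all large $r$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{lin} with $\nu=\partial_r$,
\[
\mathcal Lv:=v_{rr}+\frac\mu rv_r+\frac{\mu}{(n-1)r^2}\Delta_{\mathbb S^{n-1}}v\ge0
\]
in the sense of distributions on $\R^n\setminus\{0\}$. Hence $f(r)=\fint_{S_r}v$ is a convex function of $r^{-\gamma}$, and it tends to $0$ as $r^{-\gamma}\to0$. It follows that $r^\gamma|f(r)|$ is nondecreasing in $r$. So $\alpha=\alpha(v)$ exists and is positive.

Suppose that $\alpha<\infty$. The functions $v_R$ are subharmonic and bounded in $L^1_{loc}(\R^n)$, so they are precompact there. Let $v_\infty\le0$ be a limit along a sequence $R\to\infty$. Its spherical means are $-\alpha r^{-\gamma}$. The nonnegative measure $\mathcal Lv_\infty$ therefore vanishes on radial test functions, and so it is zero on $\R^n\setminus\{0\}$.

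Let $Y$ be a spherical harmonic with eigenvalue $\Lambda>0$. The function $c(r)=\int v_\infty(r\theta)Y(\theta)\,d\theta$ is then a combination of the two powers $r^{-b}$ with $b(b-\gamma)=\mu\Lambda/(n-1)$. Neither exponent equals $\gamma$, while $|c(r)|\le Cr^{-\gamma}$ on $(0,\infty)$. Thus $c=0$, which proves (1).

For $|x|=1$ we have $v_R(x)\le\fint_{B_\delta(x)}v_R$. If $\alpha<\infty$, we let $R\to\infty$ and then $\delta\to0$, and obtain $\limsup_R\max_{S_1}v_R\le-\alpha$. If $\alpha=\infty$, we use instead that for $|x|=R$
\[
v(x)\le\fint_{B_{2R}(x)}v\le2^{-n}\fint_{B_R}v\le2^{-n}f(R).
\]
In both cases (2) follows.
\end{proof}

\begin{lem}\label{lem:smooth}
Let $v\in\mathcal K$ with $\alpha(v)<\infty$. There are smooth functions $v^i\in\mathcal K$ such that
\begin{enumerate}
\item $v^i\ge\min v$, $v^i\to v$ uniformly on $\R^n$, and $v^i\to v$ in $C^2_{loc}$ of any open set where $v$ is smooth;
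\item $\alpha(v^i)\to\alpha(v)$;
\item for each $i$, $(v^i)_R\to-\alpha(v^i)r^{-\gamma}$ in $C^2_{loc}(\R^n\setminus\{0\})$ as $R\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\hat v^i$ be the mollification of $v$ at scale $1/i$. Choose smooth probability densities $\eta_i$ on the group $G=\R_+\times SO(n)$ whose supports shrink to the identity, and set
\[
v^i(x)=\int_G\hat v^i(\ell Ox)\,\eta_i(\ell,O)\,d\ell\,dO .
\]
Then $v^i\in\mathcal K$ is smooth and (1) holds. By Lemma~\ref{lem:asym}, $(\hat v^i)_R\to-\alpha(v)r^{-\gamma}$ in $L^1_{loc}$ as $R\to\infty$. Averaging over $G$ commutes with dilations. Since $G$ acts transitively on $\R^n\setminus\{0\}$, it is given there by a smooth, properly supported kernel. This proves (3), with $\alpha(v^i)=\alpha(v)\int_G\ell^{-\gamma}\eta_i$. Now (2) follows.
\end{proof}

We next compare $\alpha$ with the mass. For a smooth function $f$ let
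\begin{align*}
\mathcal F_R(f)&=\int_{S_R}T_{k-1}(D^2f)(Df,\partial_r)\,d\sigma,\\
\mathcal F^+_R(f)&=\int_{S_R\cap\R^n_+}T_{k-1}(D^2f)(Df,\partial_r)\,d\sigma+\int_{S_R\cap\partial\R^n_+}f_n\,T_{k-2}(\overline D{}^2f)(\overline Df,\partial_r)\,dl,
\end{align*}
where $\overline D$ is the derivative along $\partial\R^n_+=\{x_n=0\}$. Put $c_0=\binom{n-1}{k-1}\om$. By \cite[Section 3]{GWW2} and \cite[Section 4]{WW}, the masses of AF CF ends are
\begin{equation}\label{mass}
\m_k=\frac1{c_0}\lim_{R\to\infty}\mathcal F_R(u),\qquad\m_{k,B}=\frac1{2c_0}\lim_{R\to\infty}\mathcal F^+_R(u).
\end{equation}
On an annulus $N=B_{R'}\setminus B_R$ the divergence theorem gives
\begin{align}
\mathcal F_{R'}(f)-\mathcal F_R(f)&=k\int_N\sigma_k(D^2f)\,dx,\label{div1}\\
\mathcal F^+_{R'}(f)-\mathcal F^+_R(f)&=k\int_{N\cap\R^n_+}\sigma_k(D^2f)\,dx+k\int_{N\cap\partial\R^n_+}\sigma_{k-1}(\overline D{}^2f)f_n\,d\sigma.\label{div2}
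\end{align}
For the second identity see \cite[Section 4]{WW}. Note that $\partial\R^n_+$ has nonnegative mean curvature in $g$ exactly when $u_n\ge0$, that is, when $v_n\ge0$.

\begin{proposition}\label{prop:mass}
Consider an AF CF end with $g\in\Gk$, and let $v$ be given by \eqref{defv}. Suppose that $\tilde v\in\mathcal K$ agrees with $v$ near infinity. Then
\[
\m_k\ge\big(2\alpha(\tilde v)\big)^k.
\]
For an end modelled on $\overline{\R^n_+}$ with $v_n\ge0$ on $\partial\R^n_+$, the same holds with $2\m_{k,B}$ in place of $\m_k$. In particular $\alpha(\tilde v)$ is finite.
\end{proposition}

\begin{proof}
We have $D^lv=\frac\gamma2D^lu+O(r^{-2\tau-l})$ for $l=1,2$. Hence
\[
\mathcal F_R(v)=(\gamma/2)^k\mathcal F_R(u)+O\big(R^{\,n-2k-(k+1)\tau}\big),
\]
and likewise for $\mathcal F_R^+$. The error tends to zero.

Let $0<\alpha'<\alpha(\tilde v)$ and $\phi=-\alpha'r^{-\gamma}$. Then $D^2\phi\in\Gk$ and $\mathcal F_R(\phi)=2\mathcal F_R^+(\phi)=c_0(\gamma\alpha')^k$. By Lemma~\ref{lem:asym} there are a large $R$ and $\varepsilon>0$ with $v+2\varepsilon<\phi$ on $S_R$. Let $\Theta(y,z)$ be a smooth convex function, nondecreasing in each variable, which equals $\max\{y,z\}$ when $|y-z|\ge\varepsilon/2$. The function $f=\Theta(v+\varepsilon,\phi)$ is smooth and $k$-convex on $\{r\ge R\}$. It equals $\phi$ near $S_R$ and $v+\varepsilon$ near infinity. By \eqref{div1},
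\[
\lim_{R'\to\infty}\mathcal F_{R'}(v)\ge c_0(\gamma\alpha')^k .
\]
Together with \eqref{mass} this gives $\m_k\ge(2\alpha')^k$.

In the half-space, $f_n\ge0$ and $\sigma_{k-1}(\overline D{}^2f)=T_{k-1}(D^2f)(e_n,e_n)\ge0$ on $\partial\R^n_+$. So \eqref{div2} gives $2\m_{k,B}\ge(2\alpha')^k$ in the same way.
\end{proof}

\section{The area of level sets}

A bounded open set $E$ with smooth boundary is \emph{outward minimizing} if no bounded set of finite perimeter $F\supset E$ has smaller perimeter than $E$. It is \emph{strictly} outward minimizing if, in addition, equality of the perimeters forces $|F\setminus E|=0$. We use the following form of the Minkowski inequality. It goes back to Huisken, and proofs are given in \cite{FS} and \cite{AFM}.

\begin{thm}[\cite{FS,AFM}]\label{thm:mink}
If $E\subset\R^n$ is outward minimizing, not necessarily connected, and $|\partial E|=\om\rho^{n-1}$, then
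\[
\int_{\partial E}H\,d\sigma\ge(n-1)\om\rho^{n-2}.
\]
If equality holds, $E$ is strictly outward minimizing and $H>0$, then $E$ is a ball.
\end{thm}

Let $v\in\mathcal K$ with $\alpha=\alpha(v)<\infty$. In the next two lemmas we assume that $v$ is smooth on $\{v>s_0\}$, where $\min v\le s_0<0$. Put $q=|Dv|$. Where $q>0$, we apply \eqref{split} to $S=D^2v$ and $\nu=Dv/q$. Then $\sigma_1(B)=qH$, where $H\ge0$ is the mean curvature of the level set. For a regular value $s\in(s_0,0)$ write
\[
E_s=\{v<s\},\qquad\Sigma_s=\partial E_s,\qquad|\Sigma_s|=\om\,\rho(s)^{n-1}.
\]
The set $E_s$ is bounded and nonempty. By Sard's theorem almost every $s$ is regular.

\begin{lem}\label{lem:flux}
For every regular value $s\in(s_0,0)$,
\[
\int_{\Sigma_s}q^\beta H\,d\sigma\le(n-1)\om(\gamma\alpha)^\beta .
\]
\end{lem}

\begin{proof}
Let $v^i$ be as in Lemma~\ref{lem:smooth}. For large $i$ the value $s$ is regular for $v^i$, and both sides of the inequality converge as $i\to\infty$. We may therefore assume that $v$ is smooth and that $v_R\to-\alpha r^{-\gamma}$ in $C^2_{loc}(\R^n\setminus\{0\})$.

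Consider the vector field
\[
Y_\varepsilon=(q^2+\varepsilon)^{\frac{\beta-2}2}\,T_1(D^2v)Dv .
\]
Where $q>0$ we have $T_1(D^2v)\nu=\sigma_1(B)\nu-\xi$ and $Dq=a\nu+\xi$. Since $T_1(D^2v)$ is divergence free,
\[
\dv Y_\varepsilon=(q^2+\varepsilon)^{\frac{\beta-2}2}\Big[2\sigma_2(D^2v)+\frac{(\beta-2)q^2}{q^2+\varepsilon}\big(a\sigma_1(B)-|\xi|^2\big)\Big].
\]
Where $q=0$ the second term is absent. The bracket is a convex combination of $2\sigma_2(D^2v)\ge0$ and the left-hand side of \eqref{quad}. Hence $\dv Y_\varepsilon\ge0$.

We integrate over $B_R\setminus E_s$ and let $\varepsilon\to0$. This gives
\[
\int_{\Sigma_s}q^\beta H\,d\sigma\le\int_{S_R}q^{\beta-2}\,T_1(D^2v)(Dv,\partial_r)\,d\sigma .
\]
Because $\mu\beta=n-2$, the right-hand side equals the same integral for $v_R$ over $S_1$. As $R\to\infty$ it converges to $(n-1)\om(\gamma\alpha)^\beta$.
\end{proof}

\begin{lem}\label{lem:mono}
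The function
\[
\mathcal D(s)=\rho(s)^{-\gamma}-\frac{|s|}{\alpha}
\]
is nonincreasing and nonnegative on the set of regular values in $(s_0,0)$.

Suppose moreover that $\mathcal D\equiv0$ and that $H>0$ on $\{v>s_0,\ q>0\}$. Then there is $c\in\R^n$ such that $\{v>s_0\}=\{|x-c|^\gamma>\alpha/|s_0|\}$, and $v=-\alpha|x-c|^{-\gamma}$ on this set.
\end{lem}

\begin{proof}
On $\{v>s_0\}$ the field $X_\varepsilon=Dv/\sqrt{q^2+\varepsilon}$ satisfies $|X_\varepsilon|\le1$ and
\[
\dv X_\varepsilon=\frac{T_1(D^2v)(Dv,Dv)+\varepsilon\Delta v}{(q^2+\varepsilon)^{3/2}}\ge0 .
\]
Where $q>0$, this divergence tends to $H$ as $\varepsilon\to0$. Let $s$ be regular, and let $F\supset E_s$ be a bounded set of finite perimeter $P(F)$. The divergence theorem and Fatou's lemma give
\begin{equation}\label{calib}
P(F)-|\Sigma_s|\ge\int_{(F\setminus E_s)\cap\{q>0\}}H\,dx\ge0 .
\end{equation}
So $E_s$ is outward minimizing.

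Taking $F=E_{s'}$ with $s'>s$ shows that $|\Sigma_s|$ is nondecreasing. We extend it to a monotone function on $(s_0,0)$. By \eqref{calib}, the coarea formula, H\"older's inequality, Theorem~\ref{thm:mink} and Lemma~\ref{lem:flux}, for almost every $s$,
\begin{equation}\label{chain}
\frac{d}{ds}|\Sigma_s|\ge\int_{\Sigma_s}\frac Hq\,d\sigma
\ge\frac{\big(\int_{\Sigma_s}H\,d\sigma\big)^{1+1/\beta}}{\big(\int_{\Sigma_s}q^\beta H\,d\sigma\big)^{1/\beta}}
\ge\frac{(n-1)\om\,\rho^{\,n-2+\mu}}{\gamma\alpha}.
\end{equation}
That is, $\rho'\ge\rho^{\gamma+1}/(\gamma\alpha)$, or $(\rho^{-\gamma})'\le-1/\alpha$. Since $\rho^{-\gamma}$ is nonincreasing, the singular part of its derivative is nonpositive. Hence $\mathcal D$ is nonincreasing. Clearly $\liminf_{s\to0}\mathcal D(s)\ge0$, so $\mathcal D\ge0$.

Now make the additional assumptions. If $P(F)=|\Sigma_s|$ in \eqref{calib}, then $F\setminus E_s\subset\{q=0\}$ up to a null set. Thus $F\setminus E_s$ has positive distance from $E_s$. Its perimeter must then vanish, and so it is a null set. Hence $E_s$ is strictly outward minimizing.

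Since $\mathcal D\equiv0$, equality holds throughout \eqref{chain} for almost every $s$. For these $s$, the set $E_s$ is a ball by Theorem~\ref{thm:mink}, and $q$ is constant on $\Sigma_s$ by the equality case of H\"older's inequality. Taking increasing unions, we see that for every $s\in(s_0,0)$ the set $\{v<s\}$ is a ball of radius $\rho(s)=(\alpha/|s|)^{1/\gamma}$. Let $c(s)$ be its center. The balls are nested, so $|c(s)-c(s')|\le|\rho(s)-\rho(s')|$ and $c$ is locally Lipschitz. Differentiating $v(c(s)+\rho(s)\theta)=s$ gives, for almost every $s$,
\[
q\,\big(\rho'(s)+\langle c'(s),\theta\rangle\big)=1\qquad\text{for all }\theta\in\mathbb S^{n-1}.
\]
As $q$ does not depend on $\theta$, we get $c'=0$. The conclusion follows.
\end{proof}

For functions which are only continuous we obtain the following.

\begin{thm}\label{thm:level}
Let $v\in\mathcal K$ with $\alpha(v)<\infty$, let $\min v<s<0$ and let $\varepsilon>0$. There is a bounded open set $E\supset\{v\le s-\varepsilon\}$ with smooth boundary such that
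\[
|\partial E|\le\om\Big(\frac{\alpha(v)}{|s|}\Big)^{\frac{n-1}\gamma}+\varepsilon .
\]
\end{thm}

\begin{proof}
Let $v^i$ be as in Lemma~\ref{lem:smooth}, and let $s_i\to s$ be regular values of $v^i$. For large $i$ take $E=\{v^i<s_i\}$, and apply the inequality $\mathcal D\ge0$ to $v^i$.
\end{proof}

\section{The Penrose inequalities}

We first turn Theorem~\ref{thm:level} into a bound for the enclosing area.

\begin{proposition}\label{prop:key}
Let $K\subset\R^n$ be compact and nonempty. Let $w>0$ be continuous on $\R^n\setminus K$, and suppose that $v=1-w$ is $k$-convex and tends to $0$ at infinity. Assume that
\begin{equation}\label{lower}
\liminf_{x\to K}w(x)\ge1+t\qquad\text{for some }t\in(0,1].
\end{equation}
Let $\tilde v=\max\{v,-t\}$ on $\R^n\setminus K$ and $\tilde v=-t$ on $K$. Then $\tilde v\in\mathcal K$. Let $\Ar$ be the minimal enclosing area of $K$ for $g=w^{4/\gamma}\gE$, defined as in \eqref{area}. Then $\alpha=\alpha(\tilde v)$ satisfies
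\begin{equation}\label{key}
2\alpha\ge\frac{2t}{(1+t)^2}\Big(\frac{\Ar}{\om}\Big)^{\frac{\gamma}{n-1}}.
\end{equation}
Suppose that $t=1$, that $g$ is smooth with $g\in\Gk$, and that equality holds in \eqref{key}. Then $K$ lies in a ball $\{|x-c|^\gamma\le\alpha\}$, outside of which $w=1+\alpha|x-c|^{-\gamma}$.
\end{proposition}

\begin{proof}
For $0<t'<t$ the function $\max\{v,-t'\}$ is constant near $K$, so it extends to a $k$-convex function on $\R^n$. These extensions converge uniformly to $\tilde v$ as $t'\to t$. Hence $\tilde v\in\mathcal K$.

We may assume that $\alpha<\infty$. Apply Theorem~\ref{thm:level} to $\tilde v$, with $s=-t+\varepsilon$. The resulting set $E$ contains $\{\tilde v=-t\}$. So it contains $K$, and $w<1+t$ on $\partial E$. Therefore $\Ar\le(1+t)^{2(n-1)/\gamma}|\partial E|$. Letting $\varepsilon\to0$ gives \eqref{key}.

In the equality case, $\Ar=\om(4\alpha)^{(n-1)/\gamma}$. We apply Lemma~\ref{lem:mono} to $\tilde v$ with $s_0=-1$. For each regular value $s\in(-1,0)$ we have $\Ar\le|\Sigma_s|_g\le4^{(n-1)/\gamma}|\Sigma_s|$, that is, $\rho(s)^\gamma\ge\alpha$. Hence $\limsup_{s\to-1}\mathcal D(s)\le0$. Since $\mathcal D$ is nonincreasing and nonnegative, it vanishes identically. Lemma~\ref{lem:convex} and the second part of Lemma~\ref{lem:mono} complete the proof.
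\end{proof}

Since $k\gamma=n-2k$, Propositions~\ref{prop:mass} and~\ref{prop:key} give \eqref{penrose} as soon as \eqref{lower} holds with $t=1$. It remains to prove this lower bound in each of our settings.

\subsection{Complete manifolds}

We use the Liouville theorem of Schoen--Yau \cite{SY}, in the general form due to Lesourd--Unger--Yau \cite{LUY} and Chodosh--Li \cite{CL}. It states that if $(N^n,g)$ is complete with $R_g\ge0$ and $\Phi:N\to\mathbb S^n$ is a conformal map, then $\Phi$ is injective and $\partial\Phi(N)$ has zero Newtonian capacity.

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Apply the Liouville theorem to the developing map of the universal cover $\widetilde M$. The distinguished end is simply connected, so it lifts to $\widetilde M$. After a M\"obius transformation, the developing map agrees on this lift with the given coordinates. Since these have infinite length at infinity, $\infty$ is not in the image. A set of zero capacity does not separate $\mathbb S^n$. Thus
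\[
\widetilde M=(\R^n\setminus K,\ e^{-2u}\gE),
\]
where $K$ is compact and has zero capacity. If $K$ is empty, then $\Ar=0$, and $\m_k\ge0$ by \eqref{div1} applied to $v$ on balls. So assume that $K\ne\emptyset$.

\smallskip
\noindent\textbf{Claim.} $w(x)\to\infty$ as $x\to K$.
\smallskip

Since $R_g\ge0$, the positive function $f=e^{-(n-2)u/2}$ is superharmonic. It extends across $K$ to a lower semicontinuous superharmonic function on $\R^n$. Suppose that $f(x_0)<\infty$ for some $x_0\in K$. As $n\ge5$, Jensen's inequality gives
\[
\fint_{\partial B_r(x_0)}e^{-u}\,d\sigma\le\Big(\fint_{\partial B_r(x_0)}f\,d\sigma\Big)^{\frac2{n-2}}\le f(x_0)^{\frac2{n-2}}\qquad\text{for all }r>0.
\]
The set $K$ has zero $(n-1)$-dimensional measure. So almost every unit segment issuing from $x_0$ misses $K\setminus\{x_0\}$ and has finite length in $g$. This contradicts completeness. Hence $f=\infty$ on $K$, and the claim follows from lower semicontinuity.

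\smallskip
If $E\supset K$ is bounded and open with smooth boundary, then $\partial E$ projects to an immersed hypersurface of $M$ which is homologous to a large coordinate sphere. So $\Ar$ is at most the minimal enclosing area of $K$. Now \eqref{penrose} follows from Propositions~\ref{prop:mass} and~\ref{prop:key} with $t=1$.

If equality holds and $\Ar>0$, then $K\neq\emptyset$ and equality holds in both propositions. Hence $\widetilde M$ contains the Schwarzschild exterior $\mathcal S=\{|x-c|^\gamma>\alpha\}$ with $(2\alpha)^k=\m_k$. By the claim it also contains $\partial\mathcal S$.

It remains to see that $\mathcal S$ projects injectively to $M$. The region $\mathcal S$ is foliated by strictly mean-convex spheres, so no closed minimal hypersurface meets it. Let $\varphi$ be a deck transformation with $\varphi(\mathcal S)\cap\mathcal S\ne\emptyset$. Since $\varphi(\partial\mathcal S)$ is minimal, it misses $\mathcal S$, and so $\mathcal S\subset\varphi(\mathcal S)$. The same holds for $\varphi^{-1}$. Thus $\varphi$ is an isometry of $\mathcal S$, and it preserves each sphere $\{|x-c|=r\}$. The covering map is injective on large spheres, so $\varphi$ is the identity.
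\end{proof}

\subsection{Manifolds with a horizon}

Along $\Sigma$ we have $H_g=e^u\big(H-(n-1)u_\nu\big)$, where $\nu$ is the Euclidean unit normal pointing out of $\Omega$. So the condition $H_g\le0$ reads
\begin{equation}\label{trapped}
v_\nu\ge\frac\gamma2\,w\,\frac{H}{n-1}.
\end{equation}
We state the next lemma with the low regularity needed for half-manifolds.

\begin{lem}\label{lem:barrier}
Let $\Omega$ be a bounded open set with $C^2$ boundary $\Sigma$ and connected complement. Let $w>0$ be continuous on $\R^n\setminus\Omega$, and suppose that $v=1-w$ is $k$-convex in the interior and tends to $0$ at infinity. Let $x_0$ be a minimum point of $w|_\Sigma$ at which $v_\nu$ exists and satisfies \eqref{trapped}. Let $\Sigma_0$ be the component containing $x_0$, and assume that $\lambda=H(x_0)/\max_{\Sigma_0}H$ is positive. Then
\[
w\ge1+\frac{\lambda}{2-\lambda}\qquad\text{on }\Sigma .
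\]
\end{lem}

\begin{proof}
The hypersurface $\Sigma_0$ bounds a compact domain $\Omega_0$. The set $\R^n\setminus\overline\Omega$ is connected and unbounded, so it lies outside $\Omega_0$. Thus $\nu$ is the outer normal of $\Omega_0$, and
\[
\kappa_0:=\frac{\max_{\Sigma_0}H}{n-1}>0 .
\]
Let $t=w(x_0)-1$, so that $v\le-t$ on $\Sigma$. By \eqref{trapped}, $v_\nu(x_0)>0$. If $t\le0$, the maximum principle would give $v\le v(x_0)$ everywhere, which is impossible. Hence $t>0$.

Let $\delta$ be the distance to $\Omega_0$. We claim that for each $b>\gamma$,
\begin{equation}\label{barrier}
v\le\psi(\delta)\quad\text{on }\R^n\setminus\Omega,\qquad\text{where }\psi(\delta)=-t(1+\kappa_0\delta)^{-b}.
\end{equation}
This holds on $\Sigma$, and both sides tend to $0$ at infinity. If it fails, then $v-\psi(\delta)$ has a positive maximum at an interior point $x$. Let $y\in\Sigma_0$ be a nearest point to $x$, and let $h_i$ be the principal curvatures at $y$. They satisfy $1+\delta(x)h_i\ge0$.

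We now use Calabi's support function argument. Take a small piece of a smooth hypersurface inside $\Omega_0$ which is tangent to $\Sigma_0$ at $y$ and has principal curvatures $h_i+\varepsilon$ there. The point $x$ is not a focal point of it. So the normal distance $\tilde\delta$ from this piece is smooth near $x$, and $\tilde\delta\ge\delta$ with equality at $x$. By concavity of $h\mapsto h/(1+\delta h)$, at the point $x$ we have
\[
\Delta\tilde\delta=\sum_i\frac{h_i+\varepsilon}{1+\delta(h_i+\varepsilon)}\le\frac{(n-1)(\kappa_0+\varepsilon)}{1+\delta(\kappa_0+\varepsilon)} .
\]
Since $\psi$ is increasing, $v-\psi(\tilde\delta)$ has a local maximum at $x$. Hence the Hessian of $\psi(\tilde\delta)$ at $x$ lies in $\Gk$. We apply \eqref{lin} in the direction $D\tilde\delta$ and let $\varepsilon\to0$. This gives
\[
0\le\psi''+\frac{\mu\kappa_0}{1+\kappa_0\delta}\,\psi'=\frac{(\gamma-b)\kappa_0}{1+\kappa_0\delta}\,\psi'<0,
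\]
a contradiction. This proves \eqref{barrier}.

Equality holds in \eqref{barrier} at $x_0$. Comparing normal derivatives and letting $b\to\gamma$ gives $v_\nu(x_0)\le\gamma t\kappa_0$. Together with \eqref{trapped}, this yields $(1+t)\lambda\le2t$, which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
A maximum point of $u|_\Sigma$ is a minimum point of $w|_\Sigma$. By Lemma~\ref{lem:barrier}, condition \eqref{lower} holds for $K=\overline\Omega$ and $t=\lambda/(2-\lambda)$. For this $t$,
\[
\frac{2t}{(1+t)^2}=\frac{1-(1-\lambda)^2}2 .
\]
So (2) follows from Propositions~\ref{prop:mass} and~\ref{prop:key}.

For (1), let $\Sigma_0$ be a component on which $u|_\Sigma$ attains its maximum. If $\Sigma_0$ is umbilic, then it is a round sphere and $\lambda=1$. If $u$ is constant on $\Sigma_0$, we choose $x_0$ to be a maximum point of $H|_{\Sigma_0}$, and again $\lambda=1$. This proves \eqref{penrose}. The statement on equality follows from Proposition~\ref{prop:key}.
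\end{proof}

\subsection{Half-manifolds}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
Reflect $\Omega$ and $w$ evenly across $\partial\R^n_+$. Since $\Sigma$ meets this hyperplane orthogonally, the doubled set $\widehat\Omega$ has $C^2$ boundary. Its complement is connected.

The distributional Hessian of the reflected function $v$ is the sum of its pointwise Hessian and the measure $2v_n\,e_n\otimes e_n\,d\sigma$ on $\partial\R^n_+$. Here $v_n$ is the derivative from above, which is nonnegative by assumption. Hence $v$ is $k$-convex outside the closure of $\widehat\Omega$.

The derivative $v_\nu$ exists and satisfies \eqref{trapped} at every point of $\partial\widehat\Omega$. This includes the points of $\partial\Sigma$, because $\nu$ is tangent to $\partial\R^n_+$ there. As in the previous proof, Lemma~\ref{lem:barrier} applies with $\lambda=1$. Proposition~\ref{prop:key} with $t=1$ and Proposition~\ref{prop:mass} now give
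\[
2\m_{k,B}\ge\frac1{2^k}\Big(\frac{\widehat\Ar}{\om}\Big)^{\frac{n-2k}{n-1}},
\]
where $\widehat\Ar$ is the minimal enclosing area of $\widehat\Omega$. If $E$ is a competitor for $\widehat\Ar$, then $E$ and its mirror image are both competitors for $\Ar$. Hence $\widehat\Ar\ge2\Ar$, which proves the inequality.

For half of the Schwarzschild exterior, $2\m_{k,B}=(2\alpha)^k$ and $2\Ar=\om(4\alpha)^{(n-1)/\gamma}$. So equality holds.
\end{proof}

\section{Horizons with arbitrary boundary values}

In this section we prove Theorem~\ref{thm:euclid}. We estimate two weighted fluxes through $\Sigma$, and the unknown boundary values of $w$ drop out of their sum. The second estimate uses Picone's inequality \cite{AH}. Its test function comes from the inverse mean curvature flow, as in the capacity estimates of Bray--Miao \cite{BM} and Xiao \cite{X}.

\begin{proof}[Proof of Theorem~\ref{thm:euclid}]
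Put $\kappa=H/(n-1)$, $U=w-1=-v$ and
\[
p=1+\frac{n-1}\mu>3,\qquad\text{so that }n-p=\gamma(p-1).
\]
By \eqref{lin}, the $C^1$ vector field $Z=|Dv|^{p-2}Dv$ satisfies $\dv Z\ge0$. By \eqref{trapped}, $v_\nu>0$ on $\Sigma$ and
\begin{equation}\label{zflux}
\langle Z,\nu\rangle\ge v_\nu^{\,p-1}\ge\Big(\frac{\gamma w\kappa}2\Big)^{p-1}.
\end{equation}
As in Lemma~\ref{lem:barrier}, $\min_\Sigma U>0$. Fix $t\in(0,1]$ with $t\le\min_\Sigma U$, and let $\tilde v\in\mathcal K$ and $\alpha$ be as in Proposition~\ref{prop:key}. In particular $U>0$ everywhere.

\smallskip
\noindent\textbf{Step 1.} We show that
\begin{equation}\label{step1}
\int_\Sigma\langle Z,\nu\rangle\,d\sigma\le\om(\gamma\alpha)^{p-1}.
\end{equation}
Let $v^i$ be the approximations of $\tilde v$ from Lemma~\ref{lem:smooth}. The flux of $|Dv^i|^{p-2}Dv^i$ through a regular level set of $v^i$ is at most its flux at infinity, which is $\om(\gamma\alpha(v^i))^{p-1}$. Since $-t\le v^i<0$, the coarea formula and lower semicontinuity give
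\[
\int_{\R^n}|D\tilde v|^p\,dx\le\liminf_{i\to\infty}\int_{\R^n}|Dv^i|^p\,dx\le t\,\om(\gamma\alpha)^{p-1}.
\]
On the other hand, the flux of $Z$ through a regular level set $\{v=s\}$ with $-t<s<0$ is at least its flux through $\Sigma$. So the left-hand side is at least $t\int_\Sigma\langle Z,\nu\rangle\,d\sigma$. This proves \eqref{step1}.

\smallskip
\noindent\textbf{Step 2.} We show that
\begin{equation}\label{step2}
\int_\Sigma U^{1-p}\langle Z,\nu\rangle\,d\sigma\le\gamma^{p-1}\int_\Sigma\kappa^{p-1}\,d\sigma .
\end{equation}
Let $\phi\ge0$ be Lipschitz on $\R^n\setminus\Omega$, with bounded support and $\phi=1$ on $\Sigma$. By Young's inequality,
\[
\dv\big(\phi^pU^{1-p}Z\big)\ge(p-1)\Big(\frac{\phi|Dv|}{U}\Big)^p-p\Big(\frac{\phi|Dv|}U\Big)^{p-1}|D\phi|\ge-|D\phi|^p .
\]
Hence the left-hand side of \eqref{step2} is at most $\int|D\phi|^p\,dx$.

By Gerhardt \cite{Ger} and Urbas \cite{U}, the flow $(N_s)_{s\ge0}$ with normal speed $1/\kappa$ and $N_0=\Sigma$ is smooth for all time and foliates $\R^n\setminus\Omega$. Let $h$ be the second fundamental form of $N_s$. Then $(n-1)\partial_s\kappa=-\Delta\kappa^{-1}-|h|^2\kappa^{-1}$ and $\partial_s\,d\sigma=(n-1)\,d\sigma$. Integrating by parts and using $|h|^2\ge(n-1)\kappa^2$ and $p\ge2$, we find
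\[
\frac d{ds}\int_{N_s}\kappa^{p-1}\,d\sigma\le(n-p)\int_{N_s}\kappa^{p-1}\,d\sigma .
\]
Take $\phi=(e^{-\gamma s}-\varepsilon)_+/(1-\varepsilon)$ on $N_s$. Since $|Ds|=\kappa$,
\[
(1-\varepsilon)^p\int|D\phi|^p\,dx\le\gamma^p\int_0^\infty e^{-p\gamma s}e^{(p-1)\gamma s}\,ds\int_\Sigma\kappa^{p-1}\,d\sigma=\gamma^{p-1}\int_\Sigma\kappa^{p-1}\,d\sigma .
\]
Letting $\varepsilon\to0$ proves \eqref{step2}.

\smallskip
\noindent\textbf{Step 3.} Since $w^2=(1+U)^2\ge4U$,
\[
\Big(\frac w2\Big)^{p-1}\big(1+U^{1-p}\big)\ge2\Big(\frac{w^2}{4U}\Big)^{\frac{p-1}2}\ge2 .
\]
Adding \eqref{step1} and \eqref{step2} and using \eqref{zflux}, we therefore obtain
\[
\om\alpha^{p-1}\ge\int_\Sigma\kappa^{p-1}\,d\sigma .
\]
The exterior of $\Omega$ has a mean-convex foliation, so $\Omega$ is outward minimizing. Write $|\Sigma|=\om\rho^{n-1}$. By H\"older's inequality and Theorem~\ref{thm:mink}, the last integral is at least $\om\rho^{n-p}$. Hence $\alpha\ge\rho^\gamma$, and Proposition~\ref{prop:mass} gives $\m_k\ge2^k\rho^{n-2k}$. For \eqref{schw} we have $\alpha=\rho^\gamma$, so equality holds.
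\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:alg}}

By continuity we may assume that $S\in\Gamma_k^+$. Then $\sigma_l(B)=T_l(S)(\nu,\nu)>0$ for $l\le k-1$, that is, $B\in\Gamma_{k-1}^+$. Expanding $\sigma_k(S)$ along the row and column of $\nu$ gives
\begin{equation}\label{expand}
0<\sigma_k(S)=a\,\sigma_{k-1}(B)+\sigma_k(B)-T_{k-2}(B)(\xi,\xi).
\end{equation}
We estimate the last two terms.

Let $E_l=\sigma_l(B)/\binom{n-1}l$. Since $E_1,\dots,E_{k-1}$ are positive, Newton's inequalities give $E_k/E_{k-1}\le E_2/E_1$. As $\binom{n-1}k/\binom{n-1}{k-1}=\mu$, this means
\begin{equation}\label{newton1}
\frac{\sigma_1(B)\,\sigma_k(B)}{\sigma_{k-1}(B)}\le\frac{2\mu}{n-2}\,\sigma_2(B)=\frac2\beta\,\sigma_2(B).
\end{equation}
Next we show that
\begin{equation}\label{newton2}
\sigma_1(B)\,T_{k-2}(B)\ge\sigma_{k-1}(B)\,I .
\end{equation}
Diagonalize $B$, and let $b'\in\R^{n-2}$ be its vector of eigenvalues with the $i$-th one removed. The $i$-th eigenvalue of the difference of the two sides of \eqref{newton2} is
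\[
\sigma_1(b')\,\sigma_{k-2}(b')-\sigma_{k-1}(b').
\]
This vanishes if $k=2$. If $k\ge3$, then $b'\in\Gamma_{k-2}^+$, and Newton's inequalities give
\[
\frac{\sigma_{k-1}(b')}{\sigma_{k-2}(b')}\le\frac{n-k}{(k-1)(n-2)}\,\sigma_1(b')\le\sigma_1(b').
\]
So \eqref{newton2} holds.

Multiply \eqref{expand} by $\sigma_1(B)/\sigma_{k-1}(B)$ and use \eqref{newton1} and \eqref{newton2}. We obtain
\begin{equation}\label{final}
a\,\sigma_1(B)-|\xi|^2+\frac2\beta\,\sigma_2(B)\ge0 .
\end{equation}
Since $\sigma_2(S)=a\sigma_1(B)-|\xi|^2+\sigma_2(B)$, multiplying \eqref{final} by $\beta$ gives \eqref{quad}. Finally, $\sigma_2(B)\le\frac{n-2}{2(n-1)}\sigma_1(B)^2$. Inserting this in \eqref{final} and dividing by $\sigma_1(B)$ gives \eqref{lin}. \qed

\end{document}
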